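\documentclass[aps,pre,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{Open system trajectories specify fluctuating heat up to conserved quantities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The heat exchanged by a strongly coupled classical system depends on the temperature derivative of its Hamiltonian of mean force. It has therefore been held either that heat cannot be obtained from system trajectories, or that measurements at neighboring temperatures are needed. We determine exactly what the statistics of driven trajectories at a single temperature reveal. For any finite environment, and without an ergodic hypothesis, they fix the fluctuating internal energy up to the conditional average of a quantity that is conserved under all protocols. Every such average is realized by another environment with identical statistics. Consequently, either one temperature suffices and the heat follows from an explicit average of the work, or no finite set of temperatures suffices. The trajectories themselves tell which case applies. The first case holds for a solute in a Lennard-Jones fluid. For a two-state system with bounded controls and a rapidly mixing environment of heat capacity $Ck_B$, we prove that of the order of $C^{2/3}$ readings are necessary and sufficient to determine the heat.
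\end{abstract}

\maketitle

\section{Introduction}

In the formulation of thermodynamics due to Carath\'eodory and Born, heat is a derived notion. Differences of internal energy are measured as the work done on a thermally insulated body, and heat is whatever then remains in the energy balance of other processes \cite{Born}. Stochastic energetics and stochastic thermodynamics carry this balance over to single trajectories of small systems \cite{Sekimoto,SeifertRPP}. The work can be read off a trajectory at any coupling strength \cite{Jarzynski04}. The internal energy is more problematic. At strong coupling the equilibrium state is governed by the Hamiltonian of mean force \cite{Kirkwood}, which is a free energy, and one has to separate its energetic from its entropic part \cite{Seifert11}.

Seifert defined a fluctuating internal energy through the temperature derivative of this Hamiltonian, and proposed to measure it by repeating the experiment at a slightly different temperature \cite{Seifert16}. Related formulations are given in Refs.~\cite{Jarzynski17,SE17}. Talkner and H\"anggi showed that the reduced equilibrium distribution does not determine the Hamiltonian of mean force, and that thermodynamic consistency admits a large family of fluctuating energies. They concluded that trajectories specify work but not heat \cite{TH16,TH20}. Strasberg and Esposito replied that the Hamiltonian of mean force is locally measurable up to an irrelevant constant, and that the family collapses if the averages are prescribed in all nonequilibrium states \cite{SE20}; see also Ref.~\cite{Comment}. In their scheme the heat still requires the temperature derivative.

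Other approaches rely on further information. Energy--entropy decompositions at a single temperature exist, but they use the potential or the Langevin action of the unobserved coordinates \cite{Andricioaei}. A recent thermodynamics of finite baths, in which entropy differences can be measured as work, includes the total energy among the monitored variables \cite{DingCates}. Aurell suggested that embedding methods could recover the environment from a time series of the system \cite{Aurell}. To our knowledge, none of these works establishes what the complete statistics of system trajectories does and does not determine when the environment is unknown.

Here we answer this question. At one temperature, the internal energies compatible with the trajectory statistics differ precisely by conditional averages of quantities that no protocol can change. This result sharpens both positions described above. If no such quantity is correlated with the system, heat is specified without any change of the preparation temperature. Otherwise it is not specified even by the full driven dynamics at finitely many temperatures, which is much more information than the equilibrium distribution. We also determine, for a model of a large environment, how many observations the inference of heat requires.

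Section~\ref{setup} fixes the setting. In Sec.~\ref{work} we express the internal energy in terms of the work done in a feedback protocol. The remaining ambiguity is determined in Sec.~\ref{amb}, and Sec.~\ref{fluid} shows that it is absent for a solute in a fluid. Section~\ref{large} treats large environments. A summary and three appendices with the more technical proofs follow. Only classical systems are considered.

\section{Open systems and their trajectory statistics}\label{setup}

Let $z=(x,y)$ collect the states $x$ of the system and $y$ of the environment. The total Hamiltonian is
\begin{equation}
H(z;\lambda)=H_S(x;\lambda)+H_i(x,y)+H_B(y).
\end{equation}
The control parameter $\lambda$ takes values in a finite set $\Lambda$, which may have as few as two elements. The observer knows the inverse temperature $\beta$ and the differences $H_S(x;\lambda')-H_S(x;\lambda)$, but nothing about the environment.

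We use only the following properties of an environment. The phase spaces are standard Borel spaces with $\sigma$-finite volumes $d\Gamma=d\Gamma_Sd\Gamma_B$, on which $H$ is finite. For each $\lambda$ there is a measurable flow $\Phi^\lambda_t$ that preserves $d\Gamma$ and, almost everywhere, $H(\cdot\,;\lambda)$. Finally, the environment is finite in the sense that
\begin{equation}
\int d\Gamma\,(1+|H|)\,e^{-\beta H}<\infty
\end{equation}
for each $\lambda$. Smooth Hamiltonian systems with complete flows and a finite canonical mean energy are included. Equalities between phase space functions are meant up to null sets.

In the canonical state $e^{-\beta H}/Z_{\rm tot}(\lambda)$, the conditional distribution of $y$ given $x$ does not depend on $\lambda$. We write $\av{\,\cdot\,|x}$ for the corresponding average. The Hamiltonian of mean force and the fluctuating internal energy are \cite{Seifert16,TH16}
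\begin{align}
e^{-\beta H^*(x;\lambda,\beta)}&=Z_B^{-1}\int d\Gamma_B\,e^{-\beta H(z;\lambda)},\\
E(x;\lambda)&=\partial_\beta(\beta H^*)=\av{H|x}-U_B,\label{E}
\end{align}
where $Z_B$ and $U_B$ are the partition function and the mean energy of the bare environment. Only the last form of Eq.~(\ref{E}) is needed, and additive constants in $E$ are ignored. The heat absorbed along a trajectory with work $w$ is
\begin{equation}
q=E\big(x(t);\lambda(t)\big)-E\big(x(0);\lambda(0)\big)-w .\label{q}
\end{equation}

By the \emph{trajectory statistics at $\beta$} we mean the joint distributions of $x(t_1),\dots,x(t_n)$, for all times and all piecewise constant protocols with values in $\Lambda$, when the total system starts in one of its canonical states at $\beta$. Two environments of the same system are \emph{equivalent at $\beta$} if they produce the same trajectory statistics.

A \emph{conserved quantity} is a function $c(z)$ with
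\begin{equation}
c\circ\Phi^\lambda_t=c\quad\text{for all $t$ and all $\lambda\in\Lambda$}.\label{cons}
\end{equation}
This requirement is much stronger than being an integral of the undriven motion, and the energy itself generally fails it. We define
\begin{equation}
\cK=\big\{\av{c|x}:\ c\text{ is conserved}\big\},\label{K}
\end{equation}
where $c$ is required to be integrable in each canonical state at $\beta$. The space $\cK$ contains the constants.

Adding a function $k(x)$ to $E$ changes the heat by $k(x(t))-k(x(0))$. This vanishes for all protocols only if $k$ is conserved. When we translate statements about $E$ into statements about heat, we assume that no nonconstant function of $x$ alone is conserved. Specifying the heat is then the same as specifying $E$.

\section{Internal energy from fluctuating work}\label{work}

We let the observer run a feedback protocol that is borrowed from expanded ensemble Monte Carlo methods \cite{Lyubartsev}. At the beginning of step $k=0,1,\dots$ the total system is in the state $z_k$ and the parameter is $\lambda_k$. A value $\lambda'$ is drawn uniformly from $\Lambda$ and accepted with the Metropolis probability
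\begin{equation}
\min\big\{1,\;e^{-\beta[H_S(x_k;\lambda')-H_S(x_k;\lambda_k)]}\big\}.\label{metro}
\end{equation}
The resulting parameter is $\lambda_{k+1}$. The total system then evolves with $\Phi^{\lambda_{k+1}}$ for a time $\tau_k$, drawn uniformly from a fixed interval $[0,\tau]$.

The pairs $\xi_k=(z_k,\lambda_k)$ form a Markov chain with the stationary distribution
\begin{equation}
\pi(z,\lambda)=\frac{e^{-\beta H(z;\lambda)}}{\sum_{\lambda'}Z_{\rm tot}(\lambda')} .
\end{equation}
Indeed, the switch obeys detailed balance at fixed $z$, because $H_i$ and $H_B$ do not depend on $\lambda$, and each flow preserves its canonical state. We start the chain in $\pi$ and write $\av{\,\cdot\,}_\pi$ for averages over runs.

The observer sees the record $R=(x_k,\lambda_k,\tau_k)_{k\ge0}$. Although feedback is used, the distribution of $R$ is fixed by the trajectory statistics. The initial weights follow because $Z_{\rm tot}(\lambda')/Z_{\rm tot}(\lambda)$ is the canonical average of $e^{-\beta[H_S(x;\lambda')-H_S(x;\lambda)]}$ at $\lambda$. Next, fix $\lambda_0$ and the times $\tau_j$. The probability that the feedback selects given values $\lambda_1,\dots,\lambda_n$ and that $(x_0,\dots,x_n)$ lies in a set $A$ is an average over the trajectories of that prescribed protocol. The averaged function is the indicator of $A$ times the product of the switching probabilities, and it depends on the $x_j$ only.

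Let $\cI$ be the $\sigma$-algebra generated by the conserved quantities. For an integrable function $f(z,\lambda)$, let $\bar f(z)$ be its conditional average with respect to $\pi$ given $\cI$. It is itself conserved. In Appendix~\ref{erg} we show that
\begin{equation}
\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}f(\xi_k)=\bar f(z_0),\label{birk}
\end{equation}
with probability one and in the mean. The individual flows need not be ergodic.

The work done in the first $k$ steps,
\begin{equation}
w_k=\sum_{j=0}^{k-1}\big[H_S(x_j;\lambda_{j+1})-H_S(x_j;\lambda_j)\big],
\end{equation}
is a function of the record. By energy conservation it equals $H(\xi_k)-H(\xi_0)$. Equation~(\ref{birk}) with $f=H$ therefore gives
\begin{equation}
\bar w\equiv\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}w_k=\bar H(z_0)-H(z_0;\lambda_0).\label{wbar}
\end{equation}
Thus a single run measures the initial energy of system plus environment, up to the conserved quantity $\bar H$. Averaging over the runs that start with $x_0=x$ and $\lambda_0=\lambda$, and using Eq.~(\ref{E}), we obtain
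\begin{equation}
E(x;\lambda)=-\av{\bar w|x,\lambda}_\pi+\av{\bar H|x}-U_B .\label{main}
\end{equation}
The first term is determined by the trajectory statistics. The rest belongs to $\cK$.

\section{Ambiguity of heat}\label{amb}

Our main result is that Eq.~(\ref{main}) contains all the information about $E$ that the trajectories hold.

\medskip\noindent
(A) \emph{Fix an environment with internal energy $E$. The internal energies of the environments equivalent to it at $\beta$ are exactly the functions}
\begin{equation}
E'(x;\lambda)=E(x;\lambda)+k(x),\qquad k\in\cK .\label{A}
\end{equation}

Note that $\cK$ refers to the given environment only. The competing environment may have any size and any conserved quantities of its own. We prove the two inclusions in turn.

\subsection{No other energies are possible}

For a bounded function $g(x)$, the time average
\begin{equation}
G_g=\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}g(x_k)\label{G}
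\end{equation}
is a function of the record. By Eq.~(\ref{birk}) it equals $\bar g(z_0)$ in any environment. Hence, for every integrable conserved quantity $c$,
\begin{equation}
\av{c(z_0)\,g(x_0)}_\pi=\av{c(z_0)\,G_g}_\pi .\label{cg}
\end{equation}

Let primes refer to an equivalent environment. The records have the same distribution in both, so Eq.~(\ref{main}) yields
\begin{equation}
E'-E=\av{\bar H'|x}'-\av{\bar H|x}+\text{const}.
\end{equation}
It remains to show that $\av{\bar H'|x}'\in\cK$.

Let $\chi(R)$ be the conditional average of $\bar H'(z_0')$ given all the variables $G_g$, computed in the primed environment. It is an integrable, measurable function of countably many $G_g$. In the unprimed environment each $G_g$ is a conserved function of $z_0$. There we therefore have $\chi(R)=c(z_0)$ for some conserved $c$, which is integrable because the record has the same distribution. Applying Eq.~(\ref{cg}) in both environments, we find
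\begin{equation}
\begin{split}
\av{\bar H'g}'_\pi&=\av{\bar H'G_g}'_\pi=\av{\chi G_g}'_\pi\\
&=\av{\chi G_g}_\pi=\av{c\,g}_\pi .
\end{split}
\end{equation}
The distribution of $x_0$ is common to both environments and $g$ is arbitrary. Thus $\av{\bar H'|x}'=\av{c|x}\in\cK$.

\subsection{All these energies occur}\label{constr}

Given a conserved quantity $c$, we enlarge the environment by a constant of motion $J\ge0$ with volume element $dJ$. We keep the motion of $z$ and set
\begin{equation}
H'=H+K(J,c),\qquad K(J,c)=c+e^{-\beta c}J .\label{Hp}
\end{equation}
The volume and $H'$ are preserved, so this is again an environment. Since
\begin{equation}
\int_0^\infty dJ\,e^{-\beta K}=\frac1\beta,\qquad
\beta\int_0^\infty dJ\,Ke^{-\beta K}=c+\frac1\beta,
\end{equation}
the canonical distribution of $z$ at $\beta$ is unchanged, and so are the trajectory statistics. The internal energy, however, becomes $E+\av{c|x}$ up to a constant. This completes the proof of (A).

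The construction stays within smooth Hamiltonian mechanics whenever $c$ is a smooth function of $y$ whose Hamiltonian flow $\Psi_s$ is complete. Take $J$ proportional to the action of an additional oscillator, count $K$ as part of $H_B$, and let $H'$ generate the motion. Because $\{c,H\}=0$, both $c$ and $J$ remain constant and $\Psi_s$ commutes with all $\Phi^\lambda_t$. For every protocol the new motion is therefore
\begin{equation}
z'(t)=\Psi_{t\,\partial_cK}\big(z(t)\big),
\end{equation}
where $z(t)$ is the old motion with the same initial point. The flow $\Psi_s$ does not move $x$. Hence the system trajectories coincide one by one, while $H_S$ and $H_i$ are untouched.

As an example, let a system coordinate $r$ modulate the frequency of an oscillator with action $I$, so that $H_i+H_B=\omega(r)I$ with a smooth $\omega(r)>0$. The action is conserved under any driving of the system. For $c=be^{-aI}$ with $a>0$ one finds
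\begin{equation}
\av{c|x}=\frac{b\,\beta\omega(r)}{\beta\omega(r)+a},
\end{equation}
where $b$ is arbitrary. The heat absorbed between two positions with different frequencies can thus be given any real value by a smooth environment of two degrees of freedom, without changing any trajectory probability.

\subsection{One temperature or no finite number}

The result (A) leads to an alternative that can be decided from the records.

\medskip\noindent
(B) \emph{If each time average $G_g$ takes the same value in almost all runs, then in every environment equivalent at $\beta$}
\begin{equation}
E(x;\lambda)=-\av{\bar w|x,\lambda}_\pi+\text{const}.\label{B}
\end{equation}
\emph{Otherwise, let $\beta_1=\beta,\beta_2,\dots,\beta_m$ be any inverse temperatures at which the canonical states exist. There is an environment that is equivalent at all of them and for which $E'-E$ at $\beta$ is not constant.}

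\medskip
In the first case Eq.~(\ref{cg}) gives $\av{cg}_\pi=\av c_\pi\av g_\pi$ for all $c$ and $g$. Hence $\cK$ contains only constants, and Eq.~(\ref{B}) follows from Eqs.~(\ref{main}) and (\ref{A}).

In the second case choose $g$ with $|g|\le1$ such that $G_g$ fluctuates, and put $c=\bar g$. By Eq.~(\ref{cg}) the covariance of $c$ and $g$ equals the variance of $G_g$, so $\av{c|x}$ is not constant. The function $Ke^{-\beta K}$ is linearly independent of the functions $e^{-\beta_jK}$. Therefore a smooth $\psi$ with compact support in $(0,\infty)$ and $|\psi|<1$ exists for which
\begin{equation}
\begin{gathered}
\int dK\,\psi(K)e^{-\beta_jK}=0,\qquad j=1,\dots,m,\\
\kappa\equiv\beta\int dK\,K\psi(K)e^{-\beta K}\ne0 .
\end{gathered}
\end{equation}
We repeat the construction of Sec.~\ref{constr} with $K(J,c)$ now defined by
\begin{equation}
J=K+c\int_0^KdK'\,\psi(K').
\end{equation}
Then $dJ=[1+c\psi(K)]\,dK$, and $\int dJ\,e^{-\beta_jK}=1/\beta_j$ does not depend on $c$. The environments are thus equivalent at every $\beta_j$. The mean of $K$ at given $z$ and at $\beta$ is $1/\beta+\kappa c$, so that $E'=E+\kappa\av{c|x}+\text{const}$. This proves (B). Any bounded conserved $c$ with nonconstant $\av{c|x}$ may be used here after rescaling. If it is smooth in the sense of Sec.~\ref{constr}, the new environment is again Hamiltonian.

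\subsection{Other temperatures and other definitions}

More can be inferred if all conserved quantities are constant. In that case, for every equivalent environment and every $\beta'$ at which its canonical states exist,
\begin{equation}
e^{-\beta'H^*(x;\lambda,\beta')}\propto\pi(x,\lambda)\,
\av{e^{(\beta'-\beta)\bar w}|x,\lambda}_\pi .\label{allT}
\end{equation}
Here $\pi(x,\lambda)$ is the marginal of $\pi$, and the omitted factor depends on neither $x$ nor $\lambda$. Trajectories at one temperature then specify the Hamiltonian of mean force at all temperatures.

To see this, write $e^{-\beta'H}=e^{-\beta H}e^{-(\beta'-\beta)H}$ and insert $H=\bar H-\bar w$ from Eq.~(\ref{wbar}). Equation~(\ref{allT}) follows if $\bar H$ is independent of $(x_0,\lambda_0,\bar w)$. This is trivial in the given environment, where $\bar H$ is constant. For an equivalent environment, note that $\eta_k\equiv w_k-\bar w=H(\xi_k)-\bar H(z_k)$ is a function both of the record and of $\xi_k$. By Eq.~(\ref{birk}), the time average of any bounded $g(x_k,\lambda_k,\eta_k)$ is constant in the given environment, and hence also in the equivalent one. There it equals the conditional average of $g$ given $\cI$. Thus $(x_0,\lambda_0,\eta_0)$ is independent of $\cI$, and since $\eta_0=-\bar w$ the claim follows.

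Talkner and H\"anggi also allowed for an additive function $h(x;\lambda)$ in the definition of the internal energy \cite{TH16}. The feedback protocol offers an operational way to remove it. Let all conserved quantities be constant and $h$ be integrable, and consider the runs starting at $(x,\lambda)$. The environment is initially in conditional equilibrium at $\beta$, and by Eq.~(\ref{birk}) it returns to this state in the time average. According to Eqs.~(\ref{q}) and (\ref{B}), the time-averaged mean heat computed with $E+h$ is $\av h_\pi-h(x;\lambda)$. If one demands that a restored environment has supplied no net heat, $h$ must be constant. In this sense Eq.~(\ref{B}) is a fluctuating version of the definition of Carath\'eodory and Born.

The remaining definitions in Ref.~\cite{TH16} assign a part of $H_i-\av{H_i|x}$ to the system. They cannot be fixed by trajectories without a further convention, because moving a function of $y$ from $H_B$ to $H_i$ changes them and leaves the motion intact. The same holds for $Z_B$, and hence for the omitted factor in Eq.~(\ref{allT}).

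\section{A solute in a fluid}\label{fluid}

Consider particles $j=0,\dots,N$ in $\mathbb R^d$, $d\ge2$, with
\begin{equation}
\begin{split}
H={}&\sum_{j=0}^N\frac{p_j^2}{2m_j}+V(r_0)-\lambda\cdot r_0\\
&+U(r_1,\dots,r_N)+\sum_{j=1}^Nv_j(|r_0-r_j|).
\end{split}\label{Hfl}
\end{equation}
The system consists of particle $0$ and any subset of the others, for instance the beads of a polymer. The control is a force on particle $0$ that takes the values $0,f\hat e_1,\dots,f\hat e_d$, where the $\hat e_\mu$ are the coordinate unit vectors and $f>0$ is arbitrarily small. The potentials are smooth away from collisions, and each $v_j(s)$ tends to $+\infty$ as $s\to0$. The total potential energy tends to $+\infty$ at collisions and at infinity, so that the flows are complete, and the canonical mean energies are assumed to exist. Confined Lennard-Jones fluids and mixtures belong to this class.

In Appendix~\ref{brackets} we show that every conserved quantity of the Hamiltonian (\ref{Hfl}) is constant. Equations~(\ref{B}) and (\ref{allT}) therefore apply for any $N$, any coupling strength and any temperature. The trajectories of the solute specify its heat, even to an observer who does not know that the environment is a fluid.

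It is known that action on a single particle can make a linear many-particle system ergodic \cite{Lykov}, and can control systems with singular interactions \cite{Mertz}. Our argument uses the commutator method familiar from randomly switched flows \cite{Bakhtin}. We include it because we need the statement for measurable functions and for weak forces.

\section{Large environments}\label{large}

Equation~(\ref{B}) works because the driving lets a finite environment explore other energies. This becomes harder as the environment grows. To quantify the cost we consider an idealized model, in which the total system mixes completely on its energy shell between two readings. We set $k_B=\beta=1$.

The states $x$ are counted with a normalized measure $\nu$, and $H_S=\lambda u(x)$ with $0\le u\le1$ and $\lambda\in[-1,1]$. At given $x$, the environment including the interaction has the density of states
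\begin{equation}
\omega_x(e)=\exp\big[e-\phi\big(e-\theta h(x)\big)\big],\qquad e\in\mathbb R .
\end{equation}
Here $0\le h\le1$, the parameter $\theta\in[-1,1]$ is unknown, and $\phi$ is a twice continuously differentiable function with
\begin{equation}
\phi(0)=\phi'(0)=0,\qquad 1/C\le\phi''\le2/C .\label{phi}
\end{equation}
The heat capacity $1/\phi''(0)$ lies between $C/2$ and $C$. In the canonical state, $x$ and $\epsilon=e-\theta h(x)$ are independent, with weights $e^{-\lambda u}\nu$ and $e^{-\phi(\epsilon)}$. Neither weight depends on $\theta$, whereas
\begin{equation}
E(x;\lambda)=\lambda u(x)+\theta h(x)+\text{const}.
\end{equation}
Determining the heat thus amounts to determining $\theta$.

An experiment consists of $n$ steps, each ending with one reading of $x$. A step either starts a new run from a canonical state or continues the current run. In the latter case $\lambda$ may be switched, which adds the work to the total energy $\cE$. Then $x$ is drawn afresh from the microcanonical distribution
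\begin{equation}
P(dx)\propto e^{-\lambda u(x)-\phi(\cE-\lambda u(x)-\theta h(x))}\,\nu(dx).\label{micro}
\end{equation}
All choices may be random and may depend on all earlier readings. The attainable accuracy is governed by
\begin{equation}
\Delta=\min\{1,\;C\,n^{-3/2}\}.
\end{equation}
In Appendix~\ref{bounds} we prove the following two bounds.

\medskip\noindent
(C) \emph{For any $\nu,u,h,\phi$, any strategy and any estimator $\hat\theta$, there is a value of $\theta$ for which $|\hat\theta-\theta|\ge\Delta/30$ with probability at least $1/3$.}

\medskip\noindent
(D) \emph{For two equally degenerate states $x\in\{0,1\}$ with $u=h=x$, there are a strategy and an estimator, independent of $\phi$ and $C$, such that $|\hat\theta-\theta|\le A\Delta$ with probability at least $9/10$, for all $\theta$ and all $n\le C$. Here $A$ is a numerical constant.}

\medskip
For the two-state system the best possible error is hence of order $\Delta$, and of the order of $C^{2/3}$ readings are necessary and sufficient to resolve the heat to a fixed fraction of $k_BT$. The exponent has a simple origin. In $n$ steps one can change the temperature by a fraction $n/C$, while $n$ readings resolve occupation probabilities to within $n^{-1/2}$.

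The proof of (C) also shows that the environments with $\theta=1$ and $\theta=-1$ become indistinguishable if $C\to\infty$ with $n/C^{2/3}\to0$. In this regime an arbitrary bounded function $h(x)$ in the internal energy escapes every experiment, in agreement with the conclusion of Ref.~\cite{TH16}.

\section{Summary and Conclusions}

We determined which fluctuating internal energies are compatible with the statistics of driven system trajectories at one temperature. They form the family (\ref{A}), whose members differ by conditional averages of quantities conserved under all protocols. If the long-time histogram of the system is the same in all runs of a Metropolis feedback protocol, the internal energy is minus the conditional mean of the time-averaged work, up to a constant, and the heat is specified. This is the case for a solute in a fluid with repulsive cores. If the histogram varies from run to run, no finite set of temperatures specifies the heat.

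The size of the environment is a separate obstacle, which affects the cost of the inference. In a mixing model with bounded controls, the error decreases as $Cn^{-3/2}$ once the number of readings exceeds $C^{2/3}$, and no strategy does better.

These results have three limitations. First, system and environment together are thermally insulated during a run, so contact with a further reservoir is not covered. Second, the competing environments were shown to be smooth and Hamiltonian only for smooth conserved quantities of the environment. For a merely measurable one they conserve energy and phase space volume but need not be smooth. Third, the bounds of Sec.~\ref{large} refer to the model defined there, and we obtained no rate of convergence in Eq.~(\ref{wbar}) for a general Hamiltonian.

\appendix

\section{Derivation of equation (\ref{birk})}\label{erg}

The sequence $\xi_k$ is stationary. By Birkhoff's theorem \cite{Durrett}, the time average of $f$ converges, almost surely and in the mean, to the conditional average of $f(\xi_0)$ given the shift-invariant events. We must show that the bounded shift-invariant variables are exactly the bounded conserved functions of $z_0$. A conserved quantity is constant along the chain and hence is shift invariant.

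Conversely, let $Y$ be bounded and shift invariant, and let $F(\xi)$ be its mean for the chain started at $\xi$. By the Markov property, the conditional average of $Y$ given $\xi_0,\dots,\xi_k$ is $F(\xi_k)$. Martingale convergence gives $\av{[Y-F(\xi_k)]^2}_\pi\to0$. By stationarity this expression does not depend on $k$, so it vanishes. Hence $Y=F(\xi_0)=F(\xi_1)$ almost surely.

With probability $1/|\Lambda|$, independently of $z_0$ and $\tau_0$, the proposal is the current parameter. It follows that $F(\Phi^\lambda_tz,\lambda)=F(z,\lambda)$ for almost all $z$ and almost all $t\in[0,\tau]$. The times for which this holds for almost all $z$ form an additive group. A group containing almost all of $[0,\tau]$ is the whole real line, so $F(\cdot,\lambda)$ is invariant under $\Phi^\lambda$.

Finally, by Eq.~(\ref{metro}) every switch $\lambda\to\lambda'$ has positive probability at every $z$. Thus $F(z,\lambda)=F(\Phi^{\lambda'}_tz,\lambda')=F(z,\lambda')$ almost everywhere. Therefore $F$ does not depend on $\lambda$ and satisfies Eq.~(\ref{cons}).

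\section{Conserved quantities of a fluid}\label{brackets}

Let $c$ be conserved under the Hamiltonian (\ref{Hfl}). Replacing it by $\arctan c$, we may assume that it is bounded. Testing Eq.~(\ref{cons}) with a smooth function of compact support and differentiating at $t=0$ gives $X_\lambda c=0$ in the sense of distributions, where $X_\lambda$ is the Hamiltonian vector field. The smooth vector fields that annihilate $c$ are closed under commutators and under linear combinations with smooth coefficients. We use
\begin{equation}
X_\lambda-X_0=\lambda\cdot\nabla_{p_0},\qquad
[\nabla_{p_j},X_0]=m_j^{-1}\nabla_{r_j}.\label{comm}
\end{equation}
These relations give $\nabla_{p_0}c=0$ and then $\nabla_{r_0}c=0$. For fixed $r=(r_1,\dots,r_N)$, the allowed positions $r_0$ form a connected set because $d\ge2$. Hence $c$ depends on the particles $1,\dots,N$ only.

The equation $X_0c=0$ now holds for each fixed $r_0=a$, on the set where all $r_j\ne a$. Subtracting it for two positions $a$ and $a'$ yields
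\begin{equation}
\sum_{j=1}^N\big[F_j(a,r)-F_j(a',r)\big]\cdot\nabla_{p_j}c=0,\label{diff}
\end{equation}
where $F_j(a,r)=-\nabla_{r_j}v_j(|a-r_j|)$.

At every $r$ with distinct positions, the coefficient vectors in Eq.~(\ref{diff}) span $\mathbb R^{dN}$ as $a$ and $a'$ vary. Otherwise there is a vector $(\zeta_1,\dots,\zeta_N)$, with some $\zeta_l\ne0$, for which $\sum_j\zeta_j\cdot F_j(a,r)$ does not depend on $a$. Put $a=r_l+s\zeta_l/|\zeta_l|$ and let $s\to0$. The terms with $j\ne l$ stay bounded. The term $j=l$ has modulus $|\zeta_l|\,|v_l'(s)|$, which is unbounded because $v_l(s)\to\infty$. This is a contradiction.

Finitely many pairs $(a,a')$ therefore provide a basis in a neighborhood of any such $r$, and $\nabla_{p_j}c=0$ follows for all $j$. By Eq.~(\ref{comm}) also $\nabla_{r_j}c=0$. The collision-free phase space is connected, so $c$ is constant.

\section{Bounds on the number of readings}\label{bounds}

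\subsection{Lower bound}

We use the two-point method \cite{Tsybakov} with $\theta=\pm\delta$, $0<\delta\le1$. Draw in advance the initial values $\epsilon_1,\dots,\epsilon_n$ for the at most $n$ runs. Reveal them to the observer, which can only help. Their distribution does not depend on $\theta$.

Integration by parts gives $\av{\epsilon\phi'}=1$ and $\av{\epsilon^3\phi'}=3\av{\epsilon^2}$. Since $\epsilon\phi'\ge\epsilon^2/C$, we have $\av{\epsilon^2}\le C$ and $\av{\epsilon^4}\le3C^2$. Hence $M=\max_i|\epsilon_i|$ satisfies
\begin{equation}
\av{M^2}\le\av{M^4}^{1/2}\le\sqrt{3n}\;C .\label{M}
\end{equation}

The first reading of a run has the same distribution for both values of $\theta$. Suppose that run $i$ started with the reading $x^0$ at the parameter $\lambda^0$, and that the work done in it so far is $w$, with $|w|\le2(n-1)$. The argument of $\phi$ in Eq.~(\ref{micro}) is then
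\begin{equation}
\epsilon_i+w+\lambda^0u(x^0)-\lambda u(x)+\theta\,[h(x^0)-h(x)].
\end{equation}
Given the past, only the last term depends on $\theta$, and the whole expression has modulus at most $M+3n$. Equation~(\ref{phi}) implies $|\phi'(e)|\le2|e|/C$. The exponents in Eq.~(\ref{micro}) for $\theta=\pm\delta$ therefore differ by a function of $x$ whose values lie in an interval of length $\ell=8\delta(M+3n)/C$. By Hoeffding's lemma \cite{Hoeffding}, the relative entropy of the two normalized distributions is at most $\ell^2/8$.

Put $s=n^{3/2}/C$. The chain rule for relative entropies and Eq.~(\ref{M}) bound the relative entropy $D$ of the two complete experiments by
\begin{equation}
\begin{split}
D&\le\frac{8n\delta^2}{C^2}\av{(M+3n)^2}
\le8\delta^2\big(3^{1/4}s^{1/2}+3s\big)^2\\
&\le150\,\delta^2\max\{s,s^2\}.
\end{split}
\end{equation}
For $\delta=1$ this tends to zero with $s$, as stated in Sec.~\ref{large}. For $\delta=\Delta/30$ we obtain $D\le1/6$. By Pinsker's inequality the total variation distance is then at most $\sqrt{D/2}<1/3$. The events $|\hat\theta-\delta|<\delta$ and $|\hat\theta+\delta|<\delta$ are disjoint. Their probabilities under $\theta=\delta$ and $\theta=-\delta$, respectively, thus add up to less than $4/3$, and one of them is less than $2/3$. This proves (C).

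\subsection{Upper bound}

For the two-state system, Eq.~(\ref{micro}) gives the logarithmic odds of $x=1$ as
\begin{equation}
\begin{split}
L&=-\lambda+\phi(\cE)-\phi(\cE-\lambda-\theta)\\
&=-\lambda+(\lambda+\theta)\,\phi'(\cE)+O(1/C).
\end{split}\label{L}
\end{equation}
All implied constants, and the constants $a,a',p$ below, are numerical.

Start a single run at $\lambda=0$ and let $m=\lfloor(n-1)/4\rfloor$. In each of the next $2m$ steps, set $\lambda=1$ if the last reading was $1$ and $\lambda=-1$ otherwise. Then take $m$ readings at $\lambda=1$ and $m$ readings at $\lambda=0$. Let $\hat L_1$ and $\hat L_0$ be the empirical logarithmic odds of these last two series. The estimator is
\begin{equation}
\hat\theta=\frac{\hat L_0}{1+\hat L_1-\hat L_0},
\end{equation}
truncated to $[-1,1]$ and set to zero if undefined.

The error never exceeds $2$. Choosing $A\ge2B$, we may therefore assume $n^{3/2}\ge BC$, where $B$ is a large numerical constant. Together with $n\le C$ this implies $n\ge B^2$ and $\sqrt C\le n/B$.

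With probability at least $48/49$ the initial value obeys $|\epsilon|\le7\sqrt C$. Then $|\cE|\le10C$ throughout the run, so that $L$ is bounded by a numerical constant. Each outcome of each reading therefore has a conditional probability of at least some $p>0$.

Up to and including the switch that begins the series at $\lambda=1$, no switch does negative work. Group the $2m$ readings of the heating stage into $m$ consecutive pairs. Each pair with the outcomes $(0,1)$ is followed by a switch that does the work $2$. The number of such pairs stochastically dominates a binomial variable with $m$ trials and success probability $p^2$. For large $B$ it exceeds $p^2m/2$ with probability at least $0.98$. The energy $\cE_1$ during the series at $\lambda=1$ then obeys $\cE_1\ge p^2m-7\sqrt C-1\ge an$ with $a>0$. Consequently
\begin{equation}
b\equiv\phi'(\cE_1)\ge\frac{an}{C}\ge\frac{aB}{\sqrt n}.
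\end{equation}

The energy during the series at $\lambda=0$ differs from $\cE_1$ by at most $1$. By Eq.~(\ref{L}), the true logarithmic odds of the two series are hence $-1+(1+\theta)b$ and $\theta b$, up to $O(1/C)$. Given its energy, each series consists of independent readings with probabilities in $[p,1-p]$. By Chebyshev's inequality each empirical value has an error $O(n^{-1/2})$ with probability at least $0.98$. Since $1/C\le n^{-1/2}$, we obtain
\begin{equation}
\hat L_0=\theta b+\sigma_0,\qquad 1+\hat L_1-\hat L_0=b+\sigma_1,
\end{equation}
with $|\sigma_0|,|\sigma_1|\le a'n^{-1/2}$. For large $B$ we have $|\sigma_1|\le b/2$, and therefore
\begin{equation}
|\hat\theta-\theta|\le\frac{|\sigma_0-\theta\sigma_1|}{b+\sigma_1}
\le\frac{4a'}{a}\,\frac{C}{n^{3/2}} .
\end{equation}
The excluded events have a total probability of at most $1/49+0.06<1/10$. This proves (D).

\begin{thebibliography}{99}
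\bibitem{Born} C. Carath\'eodory, Math. Ann. \textbf{67}, 355 (1909); M. Born, Phys. Z. \textbf{22}, 218 (1921).
\bibitem{Sekimoto} K. Sekimoto, \emph{Stochastic Energetics} (Springer, Berlin, 2010).
\bibitem{SeifertRPP} U. Seifert, Rep. Prog. Phys. \textbf{75}, 126001 (2012).
\bibitem{Jarzynski04} C. Jarzynski, J. Stat. Mech. P09005 (2004).
\bibitem{Kirkwood} J. G. Kirkwood, J. Chem. Phys. \textbf{3}, 300 (1935).
\bibitem{Seifert11} U. Seifert, Eur. Phys. J. E \textbf{34}, 26 (2011).
\bibitem{Seifert16} U. Seifert, Phys. Rev. Lett. \textbf{116}, 020601 (2016).
\bibitem{Jarzynski17} C. Jarzynski, Phys. Rev. X \textbf{7}, 011008 (2017).
\bibitem{SE17} P. Strasberg and M. Esposito, Phys. Rev. E \textbf{95}, 062101 (2017).
\bibitem{TH16} P. Talkner and P. H\"anggi, Phys. Rev. E \textbf{94}, 022143 (2016).
\bibitem{TH20} P. Talkner and P. H\"anggi, Rev. Mod. Phys. \textbf{92}, 041002 (2020).
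\bibitem{SE20} P. Strasberg and M. Esposito, Phys. Rev. E \textbf{101}, 050101(R) (2020).
\bibitem{Comment} P. Talkner and P. H\"anggi, Phys. Rev. E \textbf{102}, 066101 (2020); P. Strasberg and M. Esposito, arXiv:2101.00849.
\bibitem{Andricioaei} J. Nummela, F. Yassin, and I. Andricioaei, J. Chem. Phys. \textbf{128}, 024104 (2008); D. Jeong and I. Andricioaei, arXiv:1210.5793.
\bibitem{DingCates} M. Ding and M. E. Cates, arXiv:2607.06814; M. Ding, arXiv:2612.40877.
\bibitem{Aurell} E. Aurell, Phys. Rev. E \textbf{97}, 042112 (2018); see also the discussion in Ref.~\cite{TH20}.
\bibitem{Lyubartsev} A. P. Lyubartsev, A. A. Martsinovski, S. V. Shevkunov, and P. N. Vorontsov-Velyaminov, J. Chem. Phys. \textbf{96}, 1776 (1992).
\bibitem{Lykov} A. A. Lykov and V. A. Malyshev, arXiv:1503.04531.
\bibitem{Mertz} L. Mertz, V. Nersesyan, and M. Rissel, arXiv:2607.08435.
\bibitem{Bakhtin} Y. Bakhtin and T. Hurth, Nonlinearity \textbf{25}, 2937 (2012).
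\bibitem{Durrett} R. Durrett, \emph{Probability: Theory and Examples}, 5th ed. (Cambridge University Press, Cambridge, 2019).
\bibitem{Tsybakov} A. B. Tsybakov, \emph{Introduction to Nonparametric Estimation} (Springer, New York, 2009), Chap.~2.
\bibitem{Hoeffding} W. Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13 (1963). The lemma states that $\ln\av{e^{f}}-\av f\le\ell^2/8$ if $f$ takes its values in an interval of length $\ell$.
\end{thebibliography}
\end{document}
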